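\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\d{{\rm d}}
\def\ddt{\frac{\d}{\d t}}
\def\dist{{\rm dist}}
\def\D{{\rm dom}}
\def\EE{{\mathfrak E}}
\def\BB{{\mathfrak B}}
\def\II{{\mathfrak I}}
\def\R{\mathbb{R}}
\def\H{{\mathcal H}}
\def\V{{\mathcal V}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\M{{\mathcal M}}
\def\Z{{\mathcal Z}}
\def\X{{\mathcal X}}
\def\l{\langle}
\def\r{\rangle}
\def\pt{\partial_t}

\title[Exponential attractors for the Coleman-Gurtin model]
{Exponential attractors for the Coleman-Gurtin model: an elementary proof}
\author{Claude}
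\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Chekroun, Di Plinio,
Glatt-Holtz and Pata: the three-dimensional heat equation with memory
$$\pt u-\Delta u-\int_0^\infty\kappa(s)\Delta u(t-s)\,\d s+\varphi(u)=f,$$
with $\varphi$ of critical growth, has an exponential attractor of optimal
regularity. The smoothing of $u$ is reduced to an estimate for the heat
equation without memory. Finite dimensionality comes from the weakest energy
inequality, used over a short time, and requires no compact embedding of
history spaces.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{The model equation}

In the theory of Coleman and Gurtin \cite{COL}, the temperature $u$ of a rigid
conductor with memory obeys
\begin{equation}
\label{ORI}
\pt u-\Delta u-\int_0^\infty\kappa(s)\Delta u(t-s)\,\d s+\varphi(u)=f,
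\quad t>0.
\end{equation}
The conductor occupies a smooth bounded domain $\Omega\subset\R^3$, on whose
boundary $u$ vanishes. The values of $u$ for $t\leq0$ are part of the data.

\subsection{Basic assumptions}

Our hypotheses are those of \cite{CDGP}. The source $f\in L^2(\Omega)$ does not
depend on time, and $\varphi\in\C^2(\R)$ is subject to
\begin{equation}
\label{PHI}
\varphi(0)=0,\qquad |\varphi''(x)|\leq c(1+|x|^3),\qquad
\liminf_{|x|\to\infty}\varphi'(x)>-\lambda_1,
\end{equation}
with $\lambda_1$ the lowest Dirichlet eigenvalue of $-\Delta$. The last
condition lets us fix $\ell>0$, $\nu\in(0,1)$ and $c_0>0$ such that
\begin{equation}
\label{SIGN}
\varphi'(x)\geq-\ell,\qquad x\varphi(x)\geq-(1-\nu)\lambda_1x^2-c_0,
\qquad\forall x\in\R.
\end{equation}
The kernel has the form $\kappa(s)=\int_s^\infty\mu(\sigma)\,\d\sigma$, where
$\mu\geq0$ is nonincreasing and summable on $\R^+=(0,\infty)$. We write
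$\kappa_0=\kappa(0)$, and suppose that, for some $\Theta>0$,
\begin{equation}
\label{NEC}
\kappa\leq\Theta\mu\quad\text{on }\R^+,\qquad
\int_0^\infty\kappa(s)\,\d s=\int_0^\infty s\mu(s)\,\d s=1.
\end{equation}
Thus $\mu$ may be unbounded near zero, and may have jumps or flat parts.

\subsection{Asymptotic behavior}

Equation \eqref{ORI} generates a semigroup on the history space of Dafermos
\cite{DAF}. Conti, Pata and Squassina \cite{CPS} obtained its global attractor
and, for subcritical $\varphi$, exponential attractors. The critical growth
allowed by \eqref{PHI} was reached by Chekroun, Di Plinio, Glatt-Holtz and Pata
\cite{CDGP}, whose main theorem we prove again here. Later developments include
a version in the minimal state framework \cite{CoMP}, an abstract criterion for
equations with memory \cite{DGP}, and a planar model with rough conductivity
\cite{DP}, treated by combining the method of \cite{CDGP} with maximal
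regularity.

The proof in \cite{CDGP} has two demanding parts. The first is the smoothing of
$u$. It rests on the multiplier $-\Delta\pt u$, which differentiates the memory
term and calls for an estimate from \cite{DPZ} and a tailored functional. The
second is the verification, in a strong norm, of the hypotheses of the abstract
theorem of \cite{EMZ}. This involves Datko's theorem, a compactly embedded
space of histories with controlled tails, and higher order bounds for
differences and time derivatives of solutions. We dispense with all these
tools, by means of two observations.

\begin{itemize}
\item On a unit time interval, each Fourier coefficient of the memory term has
a bound independent of time, and these bounds are square summable. Hence the
response of the ordinary heat equation to this term is bounded in
$H^2(\Omega)$. Once it is subtracted from $u$, no memory is left
(Proposition~\ref{REG}).
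\smallskip
\item Over a \emph{short} time, the semigroup contracts the weak-energy
distance, up to finitely many Fourier coefficients of the initial temperature
(Lemma~\ref{SQUEEZE}). The attractor is then built by subdividing bounded
subsets of $\R^N$, and interpolation carries its properties over to the strong
norm.
\end{itemize}

The other ingredients are known, and we include their proofs. The modified
energy of Section~\ref{SAux} is the one of \cite{ChMP,CDGP,DP}, and the
splitting of Section~\ref{SReg} is taken from \cite{CDGP}. The passage from a
squeezing inequality to coverings, and from coverings to an attractor, goes
back to \cite{LAD,EFNT}; see also \cite{PRA,CL} and the survey \cite{CS}. The
transitivity argument of Section~\ref{SProof} is due to \cite{FGMZ}.
Subtracting a linear solution to remove a rough force is a classical device,
and linear flows with analytic memory kernels are compared with the heat flow
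in \cite{WZZ}.

\subsection{Plan of the paper}

Sections 2 and 3 fix the notation, and Section 4 states the theorem. Section 5
treats a linear problem, and Section 6 the dissipativity and smoothing of the
semigroup. A regular attracting set is found in Section 7, and the attractor is
constructed inside it in Section 8. Section 9 completes the proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Functional Setting and Notation}

The symbols $C$ and $\II(\cdot)$ denote a positive constant and a positive
increasing function, both of which may change from line to line. For a normed
space $X$, we write $B_X(R)$ for the closed ball of radius $R$ about zero, and
$$\|\B\|_X=\sup_{x\in\B}\|x\|_X,\qquad
\dist_X(\B,\B')=\sup_{x\in\B}\inf_{y\in\B'}\|x-y\|_X.$$
The fractal dimension of $\B$ is
$\dim_X(\B)=\limsup_{\rho\to0}\ln{\mathfrak N}_\rho/\ln(1/\rho)$, where
${\mathfrak N}_\rho$ is the least cardinality of a cover of $\B$ by balls of
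radius $\rho$.

Let $A=-\Delta$ on $H=L^2(\Omega)$, with Dirichlet conditions and eigenvalues
$\lambda_1\leq\lambda_2\leq\cdots$. We denote by $\hat u_j$ the coefficients of
$u$ in a corresponding orthonormal eigenbasis, and by $P_n$ the projection onto
the first $n$ modes. The space $H^r=\D(A^{r/2})$ carries the product
$\l u,v\r_r=\sum_j\lambda_j^r\hat u_j\hat v_j$, which also gives the duality
between $H^{r-1}$ and $H^{r+1}$. The index is dropped when $r=0$. We shall use
the embedding $H^2\subset W^{1,4}(\Omega)$ and Agmon's inequality
\begin{equation}
\label{AGMON}
\|u\|_{L^\infty}^2\leq C\|u\|_1\|u\|_2.
\end{equation}

Histories belong to $\M^r=L^2_\mu(\R^+;H^r)$, and are regarded as functions on
the interval where $\mu>0$. Right translations are contractions on $\M^r$,
because $\mu$ is nonincreasing. Their generator
$$T\eta=-\eta',\qquad
\D_r(T)=\{\eta\in\M^r:\eta'\in\M^r,\ \eta(0)=0\},$$
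is therefore closed, and $\l T\eta,\eta\r_{\M^r}\leq0$ on its domain. We work
in the Hilbert spaces
$$\H^r=H^r\times\M^{r+1},\qquad\V=H^2\times\M^2,\qquad
\Z=\{(u,\eta)\in\H^3:\eta\in\D_2(T)\},$$
where $\|(u,\eta)\|_\Z^2=\|(u,\eta)\|_{\H^3}^2+\|T\eta\|_{\M^2}^2$. H\"older's
inequality, applied to the sum over the modes, gives
\begin{equation}
\label{INT}
\|z\|_\V\leq C\|z\|_{\H^2}\leq C\|z\|_{\H^0}^{1/3}\|z\|_{\H^3}^{2/3}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Semigroup}

In terms of $\eta^t(s)=\int_0^su(t-y)\,\d y$, equation \eqref{ORI} becomes
\begin{equation}
\label{SYS}
\begin{cases}
\displaystyle\pt u+Au+\int_0^\infty\mu(s)A\eta(s)\,\d s+\varphi(u)=f,\\
\pt\eta=T\eta+u.
\end{cases}
\end{equation}
For an initial datum $z=(u_0,\eta_0)$, the second equation is understood in the
mild sense:
\begin{equation}
\label{REP}
\eta^t(s)=\eta_0(s-t)+\int_0^{\min\{s,t\}}u(t-y)\,\d y,
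\end{equation}
with $\eta_0$ extended by zero to negative arguments. Each $z\in\H^1$ gives
rise to exactly one solution $S(t)z=(u(t),\eta^t)$ with $Au$ and $\pt u$ in
$L^2_{\rm loc}([0,\infty);H)$. The semigroup $S(t)$ acts on $\H^1$, and extends
by continuity to $\H^0$. These well-known facts also follow from the estimates
below; see Remark~\ref{GAL}.

When $\varphi=0$ and $f=0$ the semigroup is linear, and we call it $L(t)$. When
only $\varphi$ is removed, \eqref{NEC} shows that
$$z_f=(u_f,\eta_f)\in\V,\qquad u_f=\tfrac12A^{-1}f,\qquad\eta_f(s)=su_f,$$
is a stationary solution.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}

The following is \cite[Theorem 4.1]{CDGP}.

\begin{theorem}
\label{MAIN}
There are a set $\EE\subset\V$ and a number $\omega_1>0$ with these properties.
\begin{itemize}
\item[(i)] $\EE$ is compact in $\V$, and $\dim_\V(\EE)<\infty$.
\item[(ii)] $S(t)\EE\subset\EE$ for all $t\geq0$.
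\item[(iii)] $\EE-z_f$ is bounded in $\Z$. In particular, it is bounded in
$\H^3$, and its second component lies in $\D_2(T)$.
\item[(iv)] Every bounded set $\B\subset\H^1$ satisfies
$$\dist_\V(S(t)\B,\EE)\leq\II\big(\|\B\|_{\H^1}\big)
\frac{\e^{-\omega_1t}}{\sqrt t},\quad\forall t>0.$$
\end{itemize}
\end{theorem}

As in \cite{CDGP}, the same set serves for both energy spaces.

\begin{corollary}
\label{COR}
There is $\omega_0>0$ such that, for $i=0,1$ and $\B$ bounded in $\H^i$,
$$\dist_{\H^i}(S(t)\B,\EE)\leq\II\big(\|\B\|_{\H^i}\big)\e^{-\omega_it},
\quad\forall t\geq0.$$
\end{corollary}

The statements on the global attractor in \cite[Section 4]{CDGP} are derived
there from these two by standard arguments, which we do not repeat.

\begin{remark}
In \cite[Section 8]{CDGP}, the map $u\mapsto\varphi(u)$ is used as a locally
Lipschitz map on $H^2$. Because of the term
$[\varphi''(u_1)-\varphi''(u_2)]|\nabla u_1|^2$, this asks for more than the
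continuity of $\varphi''$. Here the equation for the difference of two
solutions is estimated only in $\H^0$, and $\varphi\in\C^2(\R)$ is enough.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Auxiliary Problem}
\label{SAux}

Let $Z=(u,\eta)$ solve the linear system
\begin{equation}
\label{AUX}
\begin{cases}
\displaystyle\pt u+Au+\int_0^\infty\mu(s)A\eta(s)\,\d s=g,\\
\pt\eta=T\eta+u.
\end{cases}
\end{equation}
By \eqref{REP}, this is a family of uncoupled, uniquely solvable scalar
Volterra equations, one for each mode. With $\delta=\nu/(4\Theta)$, we renorm
$\H^r$ by
$$|Z|_r^2=\|Z\|_{\H^r}^2+\delta\int_0^\infty\kappa(s)\|\eta(s)\|_{r+1}^2\,\d s.$$
From \eqref{NEC}, $\|Z\|_{\H^r}^2\leq|Z|_r^2\leq2\|Z\|_{\H^r}^2$. We also fix
$\eps=\frac18\min\{\nu\lambda_1,\delta\}$.

\begin{lemma}
\label{ENERGY}
If $Z(0)\in\H^r$ and $g\in L^2_{\rm loc}([0,\infty);H^{r-1})$, then $Z$ is
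continuous in $\H^r$ and, in the sense of distributions,
$$\ddt|Z|_r^2+2\eps|Z|_r^2+(2-\nu)\|u\|_{r+1}^2\leq2\l g,u\r_r.$$
\end{lemma}

\begin{proof}
By linearity and density, we may assume that finitely many modes are present
and that $\eta^0\in\D_{r+1}(T)$. In the product of \eqref{AUX} with $Z$ in
$\H^r$ the coupling terms cancel, so
$$\ddt\|Z\|_{\H^r}^2+2\|u\|_{r+1}^2\leq2\l g,u\r_r.$$
Since $\kappa'=-\mu$, an integration by parts in $s$ and \eqref{NEC} yield
\begin{align*}
\ddt\int_0^\infty\kappa\|\eta\|_{r+1}^2\,\d s
&\leq-\|\eta\|_{\M^{r+1}}^2+2\int_0^\infty\kappa\l\eta,u\r_{r+1}\,\d s\\
&\leq-\tfrac12\|\eta\|_{\M^{r+1}}^2+2\Theta\|u\|_{r+1}^2.
\end{align*}
Add $\delta$ times this inequality to the previous one, and note that
$\frac\nu2\|u\|_{r+1}^2+\frac\delta2\|\eta\|_{\M^{r+1}}^2\geq2\eps|Z|_r^2$.
\end{proof}

\begin{lemma}
\label{PERSIST}
If $\|Z(0)\|_\Z\leq R$ and $\|g(t)\|_2\leq R$ for all $t\geq0$, then
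$$\|Z(t)\|_\Z+\|\pt Z(t)\|_{\H^0}\leq CR\quad\text{on }[0,\infty).$$
\end{lemma}

\begin{proof}
As $2\l g,u\r_3\leq R^2+\|u\|_4^2$, Lemma~\ref{ENERGY} with $r=3$ gives
$|Z(t)|_3\leq CR$. By \eqref{REP}, the function $\eta^t$ vanishes at $s=0$ and
is continuous at $s=t$. Its derivative is $u(t-s)$ for $s<t$, and
$\eta_0'(s-t)$ for $s>t$. Since $\mu$ is nonincreasing, $\eta^t\in\D_2(T)$ and
$$\|T\eta^t\|_{\M^2}^2\leq\kappa_0\sup_{\tau\leq t}\|u(\tau)\|_2^2
+\|T\eta_0\|_{\M^2}^2\leq CR^2.$$
The bound on $\pt Z$ can now be read off \eqref{AUX}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Semigroup on $\H^1$ and on $\V$}

The difference $\bar Z=(\bar u,\bar\eta)=S(t)z_1-S(t)z_2$ of two solutions
satisfies \eqref{AUX} with $g=\varphi(u_2)-\varphi(u_1)$. By Lemma~\ref{ENERGY}
and \eqref{SIGN},
\begin{equation}
\label{DIFF}
\ddt|\bar Z|_0^2+2\eps|\bar Z|_0^2+\|\bar u\|_1^2\leq2\ell\|\bar u\|^2.
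\end{equation}
In particular,
\begin{equation}
\label{LIP}
|S(t)z_1-S(t)z_2|_0\leq\e^{\ell t}|z_1-z_2|_0.
\end{equation}
The computations in the next two proofs are made on Galerkin approximations.

\begin{proposition}
\label{DISS}
For every $z\in\H^1$ and $t\geq0$,
$$\|S(t)z\|_{\H^1}^2+\int_t^{t+1}\|u(\tau)\|_2^2\,\d\tau
\leq C\|z\|_{\H^1}^2\e^{-2\eps t}+C.$$
\end{proposition}

\begin{proof}
Apply Lemma~\ref{ENERGY} to $Z=S(t)z$, with $g=f-\varphi(u)$ and $r=0,1$. Using
\eqref{SIGN} and Young's inequality, we find
\begin{align}
\label{D0}
\ddt|Z|_0^2+2\eps|Z|_0^2+\frac\nu2\|u\|_1^2&\leq C,\\
\notag
\ddt|Z|_1^2+2\eps|Z|_1^2+\|u\|_2^2&\leq2\ell\|u\|_1^2+C.
\end{align}
Thus $E=|Z|_1^2+\frac{4\ell}\nu|Z|_0^2$, which is comparable to
$\|Z\|_{\H^1}^2$, obeys $E'+2\eps E+\|u\|_2^2\leq C$. Gronwall's lemma and an
integration over $(t,t+1)$ conclude the proof.
\end{proof}

The next proposition deals with the critical growth.

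\begin{proposition}
\label{REG}
For all $t>0$,
$$\|S(t)z\|_\V\leq
\begin{cases}
\II(R)\big(1+t^{-1/2}\big)&\text{if }z\in B_{\H^1}(R),\\
\II(R)&\text{if }z\in B_\V(R).
\end{cases}$$
\end{proposition}

\begin{proof}
Here $C$ may depend on $R$. By Proposition~\ref{DISS} and the semigroup
property, we only have to estimate $\|u(t)\|_2$ for $t\leq1$. Write $u=h+v$,
where
$$\pt h+Ah=f-\int_0^\infty\mu(s)A\eta(s)\,\d s,\qquad h(0)=0.$$
By \eqref{REP} and the monotonicity of $\mu$, for every $t\in[0,1]$,
$$\bigg|\int_0^\infty\mu(s)\hat\eta^t_j(s)\,\d s\bigg|
\leq b_j:=\int_0^\infty\mu(s)|\hat\eta^0_j(s)|\,\d s
+\kappa_0\int_0^1|\hat u_j(\tau)|\,\d\tau.$$
Since $\int_0^t\lambda_j\e^{-\lambda_j(t-\tau)}\d\tau\leq1$, it follows that
$\lambda_j|\hat h_j(t)|\leq|\hat f_j|+\lambda_jb_j$. Squaring and summing,
$$\|h(t)\|_2^2\leq3\|f\|^2+3\kappa_0\|\eta_0\|_{\M^2}^2
+3\kappa_0^2\int_0^1\|u(\tau)\|_2^2\,\d\tau\leq C.$$
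Consequently, $Y=1+\|v\|_2^2$ satisfies $\|u\|_2^2\leq CY$ and
$\int_0^1Y(\tau)\,\d\tau\leq C$.

The remainder $v$ solves $\pt v+Av=-\varphi(u)$ with $v(0)=u_0$. By \eqref{PHI}
and \eqref{AGMON},
$$\|\varphi(u)\|_1\leq C\big(1+\|u\|_{L^\infty}^4\big)\|u\|_1
\leq C\big(1+\|u\|_2^2\big)\leq CY.$$
Testing the equation with $A^2v$, we get
$$Y'\leq2\|\varphi(u)\|_1\|v\|_3-2\|v\|_3^2\leq CY^2.$$
So $(\ln Y)'\leq CY$, and the bound on the integral of $Y$ gives
$$Y(t)\leq CY(\tau),\qquad0\leq\tau\leq t\leq1.$$
Integration in $\tau\in(0,t)$ yields $tY(t)\leq C$, which is the first
estimate. The choice $\tau=0$ yields the second.
\end{proof}

The case $\varphi=0$, $f=0$ shows that $L(1)$ is bounded from $\H^1$ to $\V$.
Writing $L(t)=L(1)L(t-1)$ and using Lemma~\ref{ENERGY} with $g=0$, we obtain
\begin{equation}
\label{DECAY}
\|L(t)z\|_\V\leq C\e^{-\eps t}\|z\|_{\H^1},\quad\forall t\geq1.
\end{equation}

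\begin{remark}
\label{GAL}
The Galerkin scheme replaces $z$, $f$, $\varphi(u)$ by their images under
$P_n$. By \eqref{REP}, this gives a finite Volterra system with $\C^1$
solutions, for which both propositions hold uniformly in $n$. Moreover,
$$\|\varphi(u)\|\leq C\big(1+\|u\|_{L^\infty}^2\|u\|_{L^6}^3\big)
\leq\II\big(\|z\|_{\H^1}\big)(1+\|u\|_2),$$
so that $\pt u$, like $Au$, is bounded in $L^2(0,\tau;H)$ for each $\tau>0$. By
the Aubin-Lions lemma, a subsequence converges in $\C([0,\tau];H)$ to a
solution, which inherits the bounds by weak lower semicontinuity. Uniqueness
and the extension to $\H^0$ follow from \eqref{LIP}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Regular Exponentially Attracting Set}
\label{SReg}

\begin{proposition}
\label{ATT}
There is a positively invariant set $\BB$, closed in $\H^0$, such that
\begin{itemize}
\item[(i)] $\BB-z_f$ is bounded in $\Z$;
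\item[(ii)] $|S(t)z-S(\tau)z|_0\leq C|t-\tau|$ for all $z\in\BB$ and
$t,\tau\geq0$;
\item[(iii)] $\dist_\V(S(t)B_{\H^1}(R),\BB)\leq\II(R)\e^{-\eps t}$ for all
$R>0$ and $t\geq1$.
\end{itemize}
\end{proposition}

\begin{proof}
For $z\in B_\V(R)$, the function $S(t)z-z_f$ solves \eqref{AUX} with
$g=-\varphi(u)$. Now $\varphi(u)$ vanishes on $\partial\Omega$, and
$\Delta\varphi(u)=\varphi'(u)\Delta u+\varphi''(u)|\nabla u|^2$. Hence
Proposition~\ref{REG} gives
\begin{equation}
\label{G}
\|g(t)\|_2\leq\II(R),\quad\forall t\geq0.
\end{equation}
By Propositions \ref{DISS} and \ref{REG}, a fixed ball $B_\V(R_0)$ contains
$S(t_R)B_{\H^1}(R)$ for some $t_R\leq\II(R)$. For $z\in B_\V(R_0)$, we split
$$S(t)z=z_f+L(t)(z-z_f)+W(t),$$
where $W$ solves \eqref{AUX} with the same $g$ and $W(0)=0$. By \eqref{G} and
Lemma~\ref{PERSIST}, $W(t)$ stays in a fixed ball $B_\Z(\varrho)$. Let $\BB$ be
the closure in $\H^0$ of
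$$\bigcup_{t\geq0}S(t)\big[z_f+B_\Z(\varrho)\big].$$
Then (iii) follows from \eqref{DECAY} when $t\geq t_R+1$, and from
Proposition~\ref{REG} when $1\leq t\leq t_R+1$.

Since $z_f+B_\Z(\varrho)$ is bounded in $\V$, we can also apply \eqref{G} and
Lemma~\ref{PERSIST} to $S(t)z-z_f$ for $z$ in this set. So the above union lies
in some $z_f+B_\Z(\varrho')$. Closed balls of the Hilbert space $\Z$ are weakly
compact, hence closed in $\H^0$, and (i) follows. The same lemma, now for
$z\in\BB$, gives (ii). Positive invariance passes to the closure by
\eqref{LIP}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Exponential Attractor}

In this section, distances and diameters refer to the norm $|\cdot|_0$. Fix
$N\geq1$ with $\lambda_{N+1}\geq2\ell$, and let $\Pi(u,\eta)=P_Nu$. This linear
map has rank $N$, and $\|\Pi z\|\leq|z|_0$.

\begin{lemma}
\label{SQUEEZE}
There are $t_\star>0$ and $\theta\in(0,1)$ such that
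$$|S(t_\star)z_1-S(t_\star)z_2|_0\leq\theta|z_1-z_2|_0+\|\Pi(z_1-z_2)\|,
\quad\forall z_1,z_2\in\BB.$$
\end{lemma}

\begin{proof}
Put $\bar z=z_1-z_2$, and let $t\leq1$. The choice of $N$ turns \eqref{DIFF}
into
$$\ddt|\bar Z|_0^2+2\eps|\bar Z|_0^2\leq2\ell\|P_N\bar u\|^2.$$
The first component of $\BB$ is bounded in $H^2\subset L^\infty(\Omega)$, so
$\|\varphi(u_1)-\varphi(u_2)\|\leq C\|\bar u\|$. Projecting the equation for
$\bar u$ and using \eqref{LIP},
$$\|\pt P_N\bar u\|\leq(\lambda_N+C)\|\bar u\|
+\sqrt{\kappa_0\lambda_N}\,\|\bar\eta\|_{\M^1}\leq C|\bar z|_0.$$
Thus $\|P_N\bar u(t)\|\leq\|\Pi\bar z\|+Ct|\bar z|_0$, and Gronwall's lemma
gives
$$|\bar Z(t)|_0^2\leq\big(\e^{-2\eps t}+Ct^3\big)|\bar z|_0^2
+4\ell t\|\Pi\bar z\|^2.$$
Take $t_\star\leq1$ so small that $\theta^2:=\e^{-2\eps t_\star}+Ct_\star^3<1$
and $4\ell t_\star\leq1$.
\end{proof}

\begin{proposition}
\label{EXP}
There is a positively invariant set $\EE\subset\BB$, compact and of finite
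fractal dimension in $\H^0$, such that, for some $\omega>0$,
$$\dist_{\H^0}(S(t)\BB,\EE)\leq C\e^{-\omega t},\quad\forall t\geq0.$$
\end{proposition}

\begin{proof}
Fix $q\in(\theta,1)$. There is an integer $K$ such that any subset of $\R^N$ of
diameter at most $d$ splits into $K$ pieces of diameter at most $(q-\theta)d$.
Given $\X\subset\BB$ of diameter at most $d$, split $\Pi\X$ in this way. By
Lemma~\ref{SQUEEZE}, $S(t_\star)\X$ is then the union of $K$ subsets of $\BB$
of diameter at most $qd$.

Let $D$ be the diameter of $\BB$. By induction, $\BB_n=S(nt_\star)\BB$ is the
union of at most $K^n$ nonempty sets of diameter at most $Dq^n$. Pick a point
in each of them, call $F_n$ the set of these points, and let $\EE$ be the
closure in $\H^0$ of
$$\EE_0=\bigcup_{n\geq0}\,\bigcup_{t\geq0}S(t)F_n.$$
Then $\EE\subset\BB$, and $\EE$ is positively invariant by \eqref{LIP}. For
$t\geq nt_\star$, the set $S(t)\BB$ is contained in $\BB_n$, hence lies within
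$Dq^n$ of $F_n$. This proves the exponential attraction.

Next, let $n\geq1$. A point $S(t)z$ with $z\in F_k$ belongs to $\BB_n$ as soon
as $k\geq n$ or $t\geq nt_\star$. The remaining points of $\EE_0$ lie on at
most $nK^n$ arcs, each of length at most $Cn$ by Proposition~\ref{ATT}(ii). So
$\EE_0$, and with it $\EE$, is covered by $K^n+Cn^2(K/q)^n$ closed balls of
radius $Dq^n$. It follows that $\EE$ is compact, and that
$\dim_{\H^0}(\EE)\leq\ln(K/q)/\ln(1/q)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the Main Results}
\label{SProof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
The set $\EE\subset\BB$ of Proposition~\ref{EXP} satisfies (ii) and (iii). By
\eqref{INT} and Proposition~\ref{ATT}(i),
\begin{equation}
\label{HOLDER}
\|z_1-z_2\|_\V\leq C|z_1-z_2|_0^{1/3},\quad\forall z_1,z_2\in\BB.
\end{equation}
Hence $\EE$ is compact in $\V$, with $\dim_\V(\EE)\leq3\dim_{\H^0}(\EE)$. This
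is (i).

For $t\leq2$, (iv) is contained in Proposition~\ref{REG}. Let then $t\geq2$ and
$z\in B_{\H^1}(R)$, and set $\alpha=\eps/(2\eps+2\ell)<\frac12$.
Proposition~\ref{ATT}(iii) at time $(1-\alpha)t$, followed by \eqref{LIP},
provides $y\in\BB$ with
$$|S(t)z-S(\alpha t)y|_0\leq\II(R)\e^{\ell\alpha t-\eps(1-\alpha)t}
=\II(R)\e^{-\eps t/2}.$$
By Proposition~\ref{EXP}, there is then $x\in\EE$ such that
\begin{equation}
\label{TRANS}
|S(t)z-x|_0\leq\II(R)\e^{-\gamma t},\qquad\gamma=\min\{\eps/2,\alpha\omega\}.
\end{equation}
Proposition~\ref{ATT}(iii) at time $t$ gives $y'\in\BB$ with
$\|S(t)z-y'\|_\V\leq\II(R)\e^{-\eps t}$. Therefore
$|y'-x|_0\leq\II(R)\e^{-\gamma t}$, and \eqref{HOLDER} yields
$$\|S(t)z-x\|_\V\leq\|S(t)z-y'\|_\V+C|y'-x|_0^{1/3}
\leq\II(R)\e^{-\gamma t/3}.$$
This proves (iv), with $\omega_1=\gamma/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
For $i=1$, use Theorem~\ref{MAIN} when $t\geq1$ and Proposition~\ref{DISS} when
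$t\leq1$.

For $i=0$, density and \eqref{LIP} allow us to take $z\in\H^1$. By \eqref{D0},
the orbit is bounded in $\H^0$ in terms of $\|z\|_{\H^0}$, and remains in a
fixed ball of $\H^0$ after a time depending only on this norm. We restart from
that time. Let $V=(v,\psi)$ solve \eqref{AUX} with $V(0)=0$ and
$g=f+\ell u-\varphi(v)-\ell v$; it is constructed as in Remark~\ref{GAL}. Since
$\varphi(x)+\ell x$ is nondecreasing, Lemma~\ref{ENERGY} gives
$$|S(t)z-V(t)|_0\leq\e^{-\eps t}|z|_0,\qquad
\ddt|V|_1^2+2\eps|V|_1^2\leq\|f+\ell u\|^2\leq C.$$
So a fixed ball of $\H^1$ attracts the orbit exponentially in $\H^0$. This ball
is in turn exponentially attracted by $\EE$, and the argument leading to
\eqref{TRANS} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
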